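\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H^1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of the failure of the projection theorem]{A short proof
that the Besicovitch-Federer projection theorem fails in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bate, Cs\"ornyei and Wilson proved that each infinite dimensional separable
Banach space contains a purely unrectifiable set of finite length which no
nonzero continuous linear functional maps to a Lebesgue null set. We give a
short, self-contained proof, which also produces a compact set. It needs only
the Hahn-Banach theorem, linear algebra and the basic properties of measures.
\end{abstract}
\maketitle

\section{Introduction}

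Let $X$ be a real Banach space, and let $\H$ be the $1$-dimensional Hausdorff
measure on $X$, defined by sums of diameters of fine covers. We call
$E\subset X$ \emph{purely unrectifiable} if $\H(E\cap\gamma(\R))=0$ for every
Lipschitz map $\gamma\colon\R\to X$. The \emph{projections} of $E$ are the sets
$x^*(E)\subset\R$, where $0\ne x^*\in X^*$.

In $\R^n$, the Besicovitch-Federer theorem (see \cite{mattila}) says that a
Borel set of finite $\H$-measure is purely unrectifiable exactly when almost
all of its projections are Lebesgue null. De Pauw \cite{depauw} found a
counterexample in $\ell_2$, with ``almost all'' understood in the sense of
Aronszajn. Bate, Cs\"ornyei and Wilson \cite{bcw} then showed that no choice of
a notion of null set can rescue the theorem, in any infinite dimensional
separable space. The purpose of this note is to give a simpler proof of their
result, which we state with the small addition of compactness.

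\begin{theorem}\label{thm}
Let $X$ be an infinite dimensional separable Banach space. There is a compact,
purely unrectifiable set $E\subset X$ with $\H(E)<\infty$ such that $x^*(E)$
has positive Lebesgue measure for all $0\neq x^*\in X^*$.
\end{theorem}

The proof in \cite{bcw}, the only earlier one that we know, begins by using
Dvoretzky's theorem to build a special basic sequence. The set is a union of
images of series of sawtooth functions with coefficients in this sequence. Pure
unrectifiability is deduced from Kirchheim's theorem \cite{kirchheim}, the
Borel-Cantelli lemma and a density point argument. The projections are
estimated through auxiliary rectifiable sets in $\ell_1$ and in the plane, and
their approximate tangents.

We will need none of these tools. Instead, we cut a unit segment into $N$ equal
parts and translate each part by its own vector. In infinite dimensions the
vectors can be chosen so that the gaps between the parts become much longer
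than the parts, while every functional of norm one sees only a small total
displacement. We repeat this inside each part, and so on, and obtain a Cantor
set $F$. Because of the gaps, a curve of finite length can visit only a tiny
proportion of the parts, so $F$ is purely unrectifiable. Because the
displacements seen by a functional are small, each projection of $F$ is nearly
as large as that of the original segment.

Three ideas are taken from \cite{bcw}: to perturb a segment at infinitely many
scales, to exploit vectors $y_j$ for which $\sum\|y_j\|$ is large but all the
sums $\sum|x^*(y_j)|$ are small, and to finish with a union over a dense
sequence of directions. Such vectors go back to Dvoretzky and Rogers
\cite{dvore}. The device of attaching one vector of an almost orthonormal
system to each interval of a fine partition was used by Dilworth and Girardi
\cite{dg} to construct non-differentiable Pettis integrals. Our count of the
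parts visited by a curve is an elementary version of the familiar principle
that sets of zero lower density are purely unrectifiable. The simplification
comes from moving the parts rigidly and far apart, which reduces both halves of
the proof to direct estimates.

\bigskip
From now on $X$ is as in Theorem \ref{thm}; a complex space is regarded as a
real one. We write $S(X)$ and $S(X^*)$ for the unit spheres, $[0,e]$ for the
segment from $0$ to $e$, and $|A|$ for the Lebesgue measure of $A\subset\R$.

\section{Construction of the displacements}\label{s:vectors}

One step of the construction is described by the next proposition. Its proof is
the only place where the dimension of $X$ matters.

\begin{proposition}\label{p:step}
Let $e\in S(X)$ and let $K$ be a positive integer. There are an integer
$N\ge K$ and vectors $y_0,\dots,y_{N-1}\in X$ such that
\begin{itemize}
\item[(i)] the points $p_j=\frac jN e+y_j$ satisfy $\|p_i-p_j\|\ge K/N$ for
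$i\ne j$;
\item[(ii)] $\sum_j|x^*(y_j)|\le 1/K$ for every $x^*\in S(X^*)$.
\end{itemize}
\end{proposition}

The vectors come from a variant of the Dvoretzky-Rogers lemma \cite{dvore}. We
include its proof, which is the classical maximal volume argument (compare
\cite[Chapter 3]{ms}).

\begin{lemma}\label{l:dr}
For every $N\geq1$, every infinite dimensional normed space contains vectors
$w_0,\dots,w_{N-1}$ such that $\|w_i-w_j\|\ge1/8$ for $i\ne j$, and
$\|\sum_j\pm w_j\|\le\sqrt N$ for all choices of signs.
\end{lemma}

\begin{proof}
Identify a $2N$-dimensional subspace with $\R^{2N}$, so that it carries both
the given norm $\|\cdot\|$ and the Euclidean norm $\|\cdot\|_2$. The linear
maps $T\colon\R^{2N}\to\R^{2N}$ with $\|Tu\|\le\|u\|_2$ for all $u$ form a
compact set containing a positive multiple of the identity. Take one for which
$|\det T|$ is maximal; then $\det T\ne0$. For $j=0,\dots,N-1$ in turn, let
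$u_j$ maximize $\|Tu\|$ over the Euclidean unit sphere of
$H_j=\{u_0,\dots,u_{j-1}\}^\perp$, where $H_0=\R^{2N}$. Put $w_j=Tu_j$. The
$u_j$ are orthonormal, so $\|\sum_j\pm w_j\|\le\sqrt N$.

We claim that $\|w_j\|\ge1/4$. If not, let $P$ be the orthogonal projection
onto $H_j$, and define $T'u=2TPu+\frac12T(u-Pu)$. Then
\[
\|T'u\|\le 2\cdot\tfrac14\|Pu\|_2+\tfrac12\|u-Pu\|_2\le\|u\|_2,
\]
while $|\det T'|=2^{2N-j}2^{-j}|\det T|>|\det T|$. This contradicts the choice
of $T$.

If $i<j$, then $u_i+u_j\in H_i$, so $\|w_i+w_j\|\le\sqrt2\|w_i\|$ by the choice
of $u_i$. Hence
\[
\|w_i-w_j\|\ge2\|w_i\|-\|w_i+w_j\|\ge(2-\sqrt2)/4>1/8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:step}]
Choose $e^*\in S(X^*)$ with $e^*(e)=1$. For $t\in\R$ and $y\in\ker e^*$ we have
$|t|=|e^*(te+y)|\le\|te+y\|$, and therefore $\|y\|\le2\|te+y\|$. Apply Lemma
\ref{l:dr} in $\ker e^*$ with $N=(16K^2)^2$, and put $y_j=16Kw_j/N$. Then
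$\|p_i-p_j\|\ge\frac12\|y_i-y_j\|\ge K/N$ for $i\neq j$, which is (i). Given
$x^*\in S(X^*)$, a suitable choice of signs gives (ii):
\[
\sum_j|x^*(y_j)|=\frac{16K}{N}\,x^*\Big(\sum_j\pm w_j\Big)
\le\frac{16K}{\sqrt N}=\frac1K.\qedhere
\]
\end{proof}

\section{Construction of the set $F$}\label{s:construction}

Fix $e\in S(X)$. For each $n\ge1$, Proposition \ref{p:step} with $K=10^n$
provides an integer $N_n\ge10$ and vectors $y_{n,j}$, $0\le j<N_n$. Put
\[
D_n=\Big\{\frac j{N_n}e+y_{n,j}:\ 0\le j<N_n\Big\},\qquad
r_0=1,\qquad r_n=\frac{r_{n-1}}{N_n}.
\]
We think of the elements of $D_n$ as digits, and define
\[
F=\Big\{\sum_{k=1}^\infty r_{k-1}d_k:\ d_k\in D_k\text{ for all }k\Big\}.
\]
By (ii) and the Hahn-Banach theorem, $\|y_{n,j}\|\le1/10$, so every digit has
norm at most $11/10$. Since $r_k\le r_{k-1}/10$, it follows that
\begin{equation}\label{e:tail}
\sum_{k>n}r_{k-1}\|d_k\|\le\frac{11}{10}\cdot\frac{10}{9}\,r_n\le2r_n
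\qquad(n\ge0).
\end{equation}
Thus the series converge uniformly, and $F$ is compact, being a continuous
image of $\prod_kD_k$.

By a \emph{piece of level $n$} we mean the subset of $F$ obtained by
prescribing the digits $d_1,\dots,d_n$. There are $N_1\cdots N_n=1/r_n$ such
pieces, and by \eqref{e:tail} each has diameter at most $4r_n$. Letting
$n\to\infty$, we get
\begin{equation}\label{e:length}
\H(F)\le4.
\end{equation}

\section{Unrectifiability of the set $F$}\label{s:rect}

Property (i) keeps the pieces far apart compared with their size, and this has
the following consequence.

\begin{proposition}\label{p:unrect}
The set $F$ is purely unrectifiable.
\end{proposition}

\begin{proof}
Take points in two different pieces of level $n$, and let $k\le n$ be the first
place where their digits differ. By (i) and \eqref{e:tail}, the distance
between the points is at least
\[
r_{k-1}\frac{10^k}{N_k}-4r_k=(10^k-4)r_k\ge\tfrac12 10^kr_k
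\ge\tfrac12 10^nr_n=:\delta_n,
\]
where the last inequality holds because all the $N_i$ are at least $10$.

It suffices to show that $\H(F\cap\gamma([0,1]))=0$ whenever
$\gamma\colon[0,1]\to X$ is Lipschitz, with constant $L$, say. If $\gamma$
visits $m$ different pieces of level $n$ at times $t_1<\dots<t_m$, then
$\delta_n\le L(t_{i+1}-t_i)$ for each $i<m$, and so $m\le1+L/\delta_n$. Hence
$F\cap\gamma([0,1])$ is covered by pieces whose diameters add up to at most
\[
4r_n(1+L/\delta_n)=4r_n+8L\cdot10^{-n}.
\]
This tends to $0$ as $n\to\infty$.
\end{proof}

\section{Projections of the set $F$}\label{s:projection}

We now use property (ii) to compare the projections of $F$ with those of the
segment $[0,e]$.

\begin{proposition}\label{p:proj}
For every $x^*\in S(X^*)$ we have $|x^*(F)|\ge|x^*(e)|-1/9$.
\end{proposition}

\begin{proof}
Let $S_n$ be the set of partial sums $\sum_{k=1}^nr_{k-1}d_k$, with
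$S_0=\{0\}$; it has at most $1/r_n$ elements. Put $A_n=S_n+r_n[0,e]$. For
$n\geq1$, the set $A_{n-1}$ is the union of the segments
\[
I_{s,j}=s+r_nje+r_n[0,e]\qquad(s\in S_{n-1},\ 0\le j<N_n),
\]
and $A_n$ is the union of their translates $I_{s,j}+r_{n-1}y_{n,j}$. Each
$x^*(I_{s,j})$ is an interval, possibly degenerate, and
$|J\setminus(J+\tau)|\le|\tau|$ for any interval $J$ and any $\tau\in\R$.
Therefore, by (ii),
\[
|x^*(A_{n-1})\setminus x^*(A_n)|
\le\sum_{s\in S_{n-1}}\sum_j r_{n-1}|x^*(y_{n,j})|\le10^{-n}.
\]
Since $A_0=[0,e]$ and $\sum_{n\ge1}10^{-n}=1/9$, we obtain
$|x^*(A_n)|\ge|x^*(e)|-1/9$ for every $n$.

By \eqref{e:tail}, every point of $A_n$ is within distance $3r_n$ of $F$, so
$x^*(A_n)$ lies in the closed $3r_n$-neighbourhood of $x^*(F)$. As $x^*(F)$ is
compact, these neighbourhoods are bounded and decrease to $x^*(F)$. Their
measures therefore tend to $|x^*(F)|$, and the proposition follows.
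\end{proof}

\section{Conclusion}\label{s:conclusion}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $e_1,e_2,\dots$ be dense in $S(X)$, let $F_k$ be the set of Section
\ref{s:construction} for $e=e_k$, and define
\[
E=\{0\}\cup\bigcup_{k=1}^\infty2^{-k}F_k.
\]
Each $F_k$ is compact and, by \eqref{e:tail}, lies in the closed ball of radius
$2$ about $0$. So $E$ is compact. By \eqref{e:length}, $\H(E)\le4$. Pure
unrectifiability is preserved by dilations and countable unions, so $E$ is
purely unrectifiable by Proposition \ref{p:unrect}.

Finally, let $0\ne x^*\in X^*$. After rescaling we may suppose that
$\|x^*\|=1$, and then $|x^*(e_k)|>1/2$ for some $k$. Proposition \ref{p:proj}
gives
\[
|x^*(E)|\ge2^{-k}|x^*(F_k)|\ge2^{-k}\big(\tfrac12-\tfrac19\big)>0.\qedhere
\]
\end{proof}

\end{document}
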